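# A short proof of the Dyatlov–Waters lower resolvent bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov and Waters showed that a trajectory trapped in the past but not in the future forces a polynomial lower bound on the scattering resolvent below the real axis. We give a short proof, with the same exponent, by averaging a single Gaussian wave packet in time. The proof also removes their assumption that the energy is a regular value of the symbol.

## 1. The result

Let $(M,g)$ be a Riemannian manifold isometric to Euclidean $\mathbb R^n$ outside a compact set, and let $V\in C_c^\infty(M;\mathbb R)$. Put
$$P=-h^2\Delta_g+V,\qquad p(x,\xi)=|\xi|_g^2+V(x),\qquad \Phi^t=e^{tH_p}.$$
The resolvent $R(\omega)=(P-\omega^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from the first quadrant to the half-plane $\operatorname{Re}\omega>0$; see [SZ] or [DZ, Chapter 4]. At a pole of $\chi R(\omega)\chi$, its norm is understood to be $+\infty$.

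**Theorem.** *Let $E>0$. Let $\gamma(t)=(x(t),\xi(t))$ be a trajectory of $\Phi^t$ in $p^{-1}(E)$ such that $x(t)$ stays in a compact set for $t\le0$ and $x(t)\to\infty$ as $t\to+\infty$. Let $\lambda_{\max}$ be the infimum of those $\lambda>0$ for which, with some constant $C_\lambda$,*
$$\|d\Phi^s(\gamma(t))\|\le C_\lambda e^{\lambda|s|}\qquad\text{whenever } t\le 0,\ \ t+s\le0. \tag{1}$$
*Then there is $\chi\in C_c^\infty(M)$ with the following property. For all $\nu,\beta>0$ with $\beta\lambda_{\max}<1$, there is $c>0$ such that*
$$\|\chi R(\sqrt E-ih\nu)\chi\|_{L^2\to L^2}\ge c\,h^{-1-2\sqrt E\beta\nu},\qquad 0<h<1. \tag{2}$$

**Previous results.** Dyatlov and Waters [DW, Theorem 1] proved this under the additional hypothesis that $dp\ne0$ on $p^{-1}(E)$. They state it for odd $n$ and note that their method applies more widely. (The argument $E-ih\nu$ in their displayed estimate is a misprint for their $\omega=\sqrt E-ih\nu$.) I know of no other proof.

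On the real axis, Bony, Burq and Ramond [BBR] used coherent states to show that any trapping gives a lower bound $ch^{-1}\log(1/h)$ for the supremum over an energy interval. Stable trapping gives exponential lower bounds; see [DDZ].

**What is new.** The main contribution is the proof. From [DW] we keep the outline: start in the middle of a logarithmically long piece of $\gamma$, propagate both ways by iterating Egorov's theorem, and finish with the free resolvent. The steps change as follows.

| Step | In [DW] | Here |
|---|---|---|
| Initial state | A beam built from a Darboux normal form and Fourier integral operators | One explicit Gaussian |
| Localization | Two adapted metrics, tubular coordinates, three families of symbols | Round balls in any fixed metric |
| Size of the quasimode | A second induction, needing operator norms $1+O(h^{1/2-\rho})$ | Unitarity and one Gaussian integral |
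| Outgoing condition | A further propagated piece and propagation of singularities | One non-stationary phase estimate |

The theorem also now covers critical energies. For example, let $M=\mathbb R$ and let $V$ attain its maximum $E>0$ only at $0$. Then (2) holds with $\lambda_{\max}=\sqrt{2|V''(0)|}$. Under specific geometric assumptions, much finer information is known near hyperbolic fixed points [BFRZ]. Here nothing is assumed about the critical points.

Averaging a coherent state in time, and computing norms from its autocorrelation, is a known way to construct quasimodes; see [PU], [FND], [EN], [Ar]. We need the shape of the evolved state only for times $o(1)$.

## 2. Standard tools

Norms and inner products of functions are those of $L^2$. Put $U(s)=e^{-is(P-E)/h}$.

Fix $0<\rho<1/2$. Let $S_\rho$ be the class of symbols supported in a fixed compact subset of $T^*M$ with $\partial^\alpha a=O(h^{-\rho|\alpha|})$, and let $\operatorname{Op}$ be a semiclassical quantization. Facts (A) and (B) hold uniformly for symbols in bounded subsets of $S_\rho$. For the calculus, see [Z, Chapters 4 and 14] and [DG, §3.1].

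**(A) Products.** The operator $\operatorname{Op}(a)$ is bounded on $L^2$, uniformly in $h$. If $b=0$ near $\operatorname{supp}a$, then $\operatorname{Op}(b)^*\operatorname{Op}(a)=O(h^\infty)$. If $b=1$ near $\operatorname{supp}a$, then $(1-\operatorname{Op}(b))\operatorname{Op}(a)=O(h^\infty)$. The two factors may be quantized in different charts, and $\operatorname{Op}(b)$ may be replaced by multiplication by a fixed $b\in C_c^\infty(M)$.

**(B) Egorov's theorem for bounded times.** Fix $L$. If $|s|\le L$ and $b=1$ near $\Phi^s(\operatorname{supp}a)$, then
$$(1-\operatorname{Op}(b))\,U(s)\operatorname{Op}(a)=O(h^\infty).$$

We recall the usual proof (compare [Z, Theorem 11.1]). Modulo any given $O(h^N)$, the calculus gives $\frac ih[P,\operatorname{Op}(a)]=\operatorname{Op}(H_pa+h^{1-2\rho}a')$, with $a'\in S_\rho$ supported in $\operatorname{supp}a$. Solving finitely many transport equations therefore gives $a_s\in S_\rho$, supported in $\Phi^s(\operatorname{supp}a)$, with $a_0=a$ and $\partial_s\operatorname{Op}(a_s)+\frac ih[P,\operatorname{Op}(a_s)]=O(h^N)$. Hence $U(s)\operatorname{Op}(a)=\operatorname{Op}(a_s)U(s)+O(h^N)$, and (A) applies.

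**(C) The free resolvent.** Let $R_0(\omega)$ be the continuation of $(-h^2\Delta-\omega^2)^{-1}$ on $\mathbb R^n$. For $\omega=\sqrt E-ih\nu$, its kernel is
$$\frac{i}{4h^2}\Big(\frac{\omega}{2\pi h|x-y|}\Big)^{\frac n2-1}H^{(1)}_{\frac n2-1}\Big(\frac{\omega|x-y|}h\Big)=e^{i\sqrt E|x-y|/h}\,k(x,y;h).$$
By the asymptotics of the Hankel function, $k$ and all its derivatives are $O(h^{-(n+1)/2})$ on compact subsets of $\{x\ne y\}$.

## 3. One wave packet

### Normalizations

Write $M=M_0\sqcup\{x\in\mathbb R^n:|x|>r_0\}$, where $M_0$ is compact, $P=-h^2\Delta$ outside $M_0$, and $x(t)\in M_0$ for $t\le 0$. Set $|x|=r_0$ on $M_0$, and put $r(t)=|x(t)|$.

Outside $M_0$ the motion is rectilinear, so $r(t)^2$ is strictly convex there. Once $x(t)$ has left $M_0$, we therefore have $\dot r>0$ forever. After shifting time, we may assume that
$$r \text{ is nondecreasing on }\mathbb R,\qquad r(t)>r_0\ \text{ and }\ x(t)\cdot\xi(t)>0\ \text{ for }t\ge0. \tag{3}$$
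By the chain rule, for every $\lambda>\lambda_{\max}$ the bound (1) still holds, with a new constant, for all $t,\,t+s\le3$. The set $\gamma((-\infty,3])$ is relatively compact, so the geometric estimates below are uniform in $t\le3$.

Fix $\lambda\in(\lambda_{\max},1/\beta)$ and put
$$\varepsilon=\frac{1-\lambda\beta}{20},\qquad \rho=\frac12-\varepsilon,\qquad \tau=\frac\beta2\log\frac1h,\qquad I=[-2\tau,3].$$
Thus $h^{1/2}e^{\lambda\tau}=h^{10\varepsilon}$. Until the last paragraph of the proof, $h$ is small.

### The packet

Cover $\{|x|\le r(3)\}$ by finitely many charts in which the Riemannian volume is $dx$. (To get such a chart, replace $x_1$ by $\int\sqrt{\det g}\,dx_1$.) A translate of one of them gives coordinates on a ball of fixed radius centred at $x(-\tau)$. Let $\zeta$ be a fixed cutoff supported in this ball and equal to $1$ near $0$. In these coordinates write
$$\gamma(-\tau)=(0,\eta),\qquad \dot\gamma(-\tau)=(v,w),\qquad \sigma=|(v,w)|,\qquad \ell=\sqrt h/\sigma .$$
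So $\ell$ is the time needed to travel a distance $\sqrt h$ in phase space. Since $d\Phi^\tau\,\dot\gamma(-\tau)=\dot\gamma(0)\neq0$, the bound (1) gives $ce^{-\lambda\tau}\le\sigma\le C$. Hence
$$c\sqrt h\le\ell\le Ch^{10\varepsilon}. \tag{4}$$
This estimate takes the place of the hypothesis $dp\neq0$.

Define
$$G_0(x)=(\pi h)^{-n/4}e^{i\eta\cdot x/h-|x|^2/2h},\qquad \phi_t=U(t+\tau)(\zeta G_0).$$
We need two facts: $\phi_t$ stays near $\gamma(t)$, and $\langle\phi_t,\phi_{t'}\rangle$ is essentially a Gaussian in $t-t'$.

### Localization

Fix a Riemannian metric on $T^*M$, with distance $d$. Let $B(t,\delta)$ be the ball of radius $\delta$ about $\gamma(t)$. Fix $\psi\in C_c^\infty((-2,2))$ equal to $1$ near $[-1,1]$, and set
$$A(t,\delta)=\operatorname{Op}\big(\psi(d(\cdot,\gamma(t))/\delta)\big).$$
For $t\le3$ and small $\delta\ge h^\rho$, these symbols form a bounded subset of $S_\rho$.

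**Lemma 1.** *There is a constant $C_1$ such that, with $\delta_t=C_1h^\rho e^{\lambda|t+\tau|}$,*
$$\phi_t=A(t,\delta_t)\phi_t+O(h^\infty)\qquad\text{uniformly for }t\in I .$$

Note that $\delta_t=O(h^{9\varepsilon})$ on $I$.

*Proof.* Let $m(t,\delta)=\|(1-A(t,\delta))\phi_t\|$. The function $G_0$ and its semiclassical Fourier transform are Gaussians of width $\sqrt h$, centred at $0$ and $\eta$. Since $\rho<1/2$, the operator $\psi(C|x|/h^\rho)\,\psi(C|hD-\eta|/h^\rho)$ changes $\zeta G_0$ only by $O(h^\infty)$. Taking $C$ large and using (A), we get $m(-\tau,h^\rho)=O(h^\infty)$.

As $\lambda>\lambda_{\max}$, we can fix $L$ so large that $\|d\Phi^{\pm L}(\gamma(t))\|\le e^{\lambda L}/3$ whenever $t,\,t\pm L\le3$. By Taylor's formula, for small $\delta$ and $t,\,t+s\le 3$, the inclusion
$$\Phi^s\big(B(t,2\delta)\big)\subset B(t+s,\delta')$$
holds in each of two cases:

- a full step, where $s=\pm L$ and $\delta'=e^{\lambda L}\delta$;
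- a partial step, where $|s|\le L$ and $\delta'\ge C_1\delta$, with $C_1$ a large constant.

In either case, write $\phi_{t+s}=U(s)A(t,\delta)\phi_t+U(s)(1-A(t,\delta))\phi_t$. For small radii $\delta,\delta'\ge h^\rho$, (B) gives
$$m(t+s,\delta')\le C\,m(t,\delta)+O(h^\infty),$$
with uniform constants.

Every $t\in I$ is reached from $-\tau$ by $j=\lfloor|t+\tau|/L\rfloor$ full steps and one partial step, starting with radius $h^\rho$ and ending with radius $\delta_t$. Since $j=O(\log(1/h))$, the accumulated factor $C^{j+1}$ is at most a fixed power of $1/h$. So the total error is $O(h^\infty)$. ∎

Combining Lemma 1 with (A) and (3), we obtain, for $t,t'\in I$,
$$\langle\phi_t,\phi_{t'}\rangle=O(h^\infty)\quad\text{if } d(\gamma(t),\gamma(t'))>2\delta_t+2\delta_{t'}, \tag{5}$$
and, for each fixed $t_1$,
$$\phi_t=O(h^\infty)\ \text{ outside any fixed neighbourhood of }\{|x|\le r(t_1)\}\quad\text{if }t\le t_1. \tag{6}$$

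### Autocorrelation

By unitarity, $K(s)=\langle\phi_{t+s},\phi_t\rangle$ does not depend on $t$. We may therefore compute it wherever it is easiest.

**Lemma 2.** *As $h\to0$,*
$$\int_{|s|\le2\tau+3}\big|K(s)-e^{-s^2/4\ell^2}\big|\,ds=o(\ell).$$

*Proof.* Since $K(-s)=\overline{K(s)}$, it suffices to consider $s\ge0$. Put $s_0=\ell h^{-2\varepsilon}$, which tends to $0$ by (4).

*Times $s\le s_0$.* Translate the Gaussian in phase space:
$$G_s(x)=(\pi h)^{-n/4}\exp\Big(\frac ih\Big(\eta\cdot x+sw\cdot\big(x-\tfrac{sv}2\big)\Big)-\frac{|x-sv|^2}{2h}\Big).$$
With $z=sw+i(x-sv)$, direct calculation gives
$$hD_xG_s=(\eta+z)G_s,\qquad ih\partial_sG_s=(v\cdot z-w\cdot x)G_s,\qquad \langle G_s,G_0\rangle=e^{-s^2/4\ell^2}.$$
Recall that $p$ is a polynomial in $\xi$, and that $v=\partial_\xi p(0,\eta)$ and $w=-\partial_xp(0,\eta)$. On $\operatorname{supp}\zeta$, Taylor's formula gives
$$PG_s=\big(p(x,\eta+z)+O(h)\big)G_s=\big(E+v\cdot z-w\cdot x+O(h+|x|^2+|z|^2)\big)G_s .$$
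Now $|x|^2+|z|^2\le C(|x-sv|^2+\sigma^2s^2)$, and derivatives of $\zeta$ contribute only $O(h^\infty)$. Hence
$$\|(ih\partial_s-P+E)(\zeta G_s)\|\le C(h+\sigma^2s^2)\le Ch^{1-4\varepsilon}.$$
Duhamel's formula gives $\|\phi_{s-\tau}-\zeta G_s\|\le Cs_0h^{-4\varepsilon}$. Pairing with $\phi_{-\tau}=\zeta G_0$, we find
$$K(s)=e^{-s^2/4\ell^2}+O(s_0h^{-4\varepsilon}).$$
This range contributes at most $Cs_0^2h^{-4\varepsilon}=C\ell^2h^{-8\varepsilon}$ to the integral, which is $o(\ell)$ by (4).

*Times $s\ge s_0$.* Here the Gaussian is $O(h^\infty)$, so it suffices to show the same for $K(s)$. Hamilton's equations give $|\ddot\gamma|\le C|\dot\gamma|$ in our chart. So there is a fixed $s_1\in(0,1)$ such that $|\dot\gamma(s-\tau)-\dot\gamma(-\tau)|\le\sigma/2$ for $0\le s\le s_1$.

For $s_0\le s\le s_1$, write $K(s)=\langle\phi_{s-\tau},\phi_{-\tau}\rangle$. The two centres are at distance at least $c\sigma s_0=ch^{\rho-\varepsilon}$, and both radii are $O(h^\rho)$. So (5) applies.

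For $s_1\le s\le2\tau+3$, write $K(s)=\langle\phi_3,\phi_{3-s}\rangle$. By (3), $r(3-s)\le r(3-s_1)<r(3)$. The distance between the centres is thus bounded below, and (5) applies again. ∎

## 4. Proof of the theorem

Put $\omega=\sqrt E-ih\nu$ and $\kappa=2\sqrt E\nu$. Then $\omega^2=E-ih\mu$, where $\mu=\kappa-ih\nu^2$.

Fix $r_1\in(r(1),r(2))$ and $\chi_1,\chi_2\in C_c^\infty(M;[0,1])$ such that
$$\chi_1=1\text{ near }\{|x|\le r(1)\},\qquad \operatorname{supp}\chi_1\subset\{|x|<r_1\},\qquad \chi_2=1\text{ near }\{|x|\le r(3)\}.$$

### Step 1. The quasimode

For a bounded function $f$ on $I$, set $Jf=\int_If(t)\phi_t\,dt$. This lies in the domain of every power of $P$, so it is smooth. If $f$ is Lipschitz and vanishes at the ends of $I$, integration by parts gives $(P-E)Jf=-ihJf'$.

Let $\theta(t)=\min(1,\ t+2\tau,\ 3-t)$, and define
$$u=J(\theta e^{\mu t}),\qquad u_-=J(\mathbf 1_{[-2\tau,\,1-2\tau]}e^{\mu t}),\qquad u_+=J(\mathbf 1_{[2,3]}e^{\mu t}).$$
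These functions are bounded in $L^2$ uniformly in $h$, and
$$(P-\omega^2)u=-ihJ(\theta'e^{\mu t})=ih(u_+-u_-). \tag{7}$$

By Lemma 2, whenever $f_1$ is supported in an interval of length one,
$$\langle Jf,Jf_1\rangle=\iint f(t)\overline{f_1(t')}\,e^{-(t-t')^2/4\ell^2}\,dt\,dt'+o(\ell)\sup|f|\,\sup|f_1| . \tag{8}$$
In particular $\|Jf_1\|\le C\sqrt\ell\,\sup|f_1|$. Therefore
$$\|u_-\|\le C\sqrt\ell\,e^{-2\kappa\tau}=C\sqrt\ell\,h^{\kappa\beta}. \tag{9}$$

To bound $u$ from below, test it against $u_0=J\mathbf 1_{[0,1]}$. On $I$ we have $\operatorname{Re}e^{\mu t}=e^{\kappa t}\cos(h\nu^2t)\ge e^{\kappa t}/2$. So (8) gives
$$\operatorname{Re}\langle u,u_0\rangle\ge\frac12\iint_{[0,1]^2}e^{-(t-t')^2/4\ell^2}\,dt\,dt'-o(\ell)\ge\ell .$$
Since $\|u_0\|\le C\sqrt\ell$, and $\chi_1u_0=u_0+O(h^\infty)$ by (6), we conclude that
$$\|\chi_1u\|\ge c\sqrt\ell. \tag{10}$$

### Step 2. Removing the source $u_+$

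By (3), we can fix a symbol
$$b\in C_c^\infty\big(\{(y,\xi):|y|>r_1,\ y\cdot\xi>0\}\big),\qquad b=1\text{ near }\gamma([2,3]).$$
Let $F$ be the unitary semiclassical Fourier transform of $(1-\chi_1)u_+$, viewed as a function on $\mathbb R^n$. Put
$$q(y)=(2\pi h)^{-n/2}\int e^{iy\cdot\xi/h}\,b(y,\xi)F(\xi)\,d\xi .$$
Then $q\in C_c^\infty(\{|y|>r_1\})$, and $q=u_++O(h^\infty)$ by Lemma 1 and (A). By (C),
$$R_0(\omega)q(x)=(2\pi h)^{-n/2}\iint e^{\frac ih(\sqrt E|x-y|+y\cdot\xi)}\,k(x,y;h)\,b(y,\xi)F(\xi)\,dy\,d\xi .$$
For $|x|\le r_1$ and $(y,\xi)\in\operatorname{supp}b$, the phase is non-stationary in $y$, because
$$y\cdot\nabla_y\big(\sqrt E|x-y|+y\cdot\xi\big)=\sqrt E\,\frac{y\cdot(y-x)}{|y-x|}+y\cdot\xi>0 .$$
Repeated integration by parts in $y$ shows that
$$R_0(\omega)q=O(h^\infty)\ \text{ on }\{|x|\le r_1\},\text{ with all derivatives.} \tag{11}$$

Now set
$$\tilde u=\chi_2u-ih(1-\chi_1)R_0(\omega)q,\qquad \tilde f=(P-\omega^2)\tilde u .$$
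By (7),
$$\tilde f=-ih\chi_2u_-+ih(\chi_2u_+-q)+[P,\chi_2]u+ih[P,\chi_1]R_0(\omega)q .$$
The second term is $O(h^\infty)$ by (6) and the construction of $q$, and the fourth is $O(h^\infty)$ by (11). For the third, (6) and (7) show that $u$ and $(P-\omega^2)u$ are $O(h^\infty)$ in $L^2$ near $\operatorname{supp}d\chi_2$. By the interior elliptic estimate, so is $\nabla u$. Thus the third term is also $O(h^\infty)$.

Since $\ell\ge c\sqrt h$, these errors are negligible, and (9)–(11) give
$$\|\tilde f\|\le C\sqrt\ell\,h^{1+\kappa\beta},\qquad \|\chi_1\tilde u\|\ge c\sqrt\ell . \tag{12}$$

### Step 3. Conclusion

Fix $\chi\in C_c^\infty(M)$ equal to $1$ on $\operatorname{supp}\chi_2$ and on the projection of $\operatorname{supp}b$ to $M$. We claim that
$$\chi\tilde u=\chi R(\omega)\chi\tilde f .$$
To see this, keep $h$, $u$ and $q$ fixed, and let $\omega$ vary in the definitions of $\tilde u$ and $\tilde f$. We always have $\chi\tilde f=\tilde f$. In the open first quadrant $\tilde u\in H^2(M)$, so $\tilde u=R(\omega)\tilde f$. The claim follows by analytic continuation wherever $\chi R(\omega)\chi$ has no pole. At a pole, (2) is trivial.

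By (12), for all $h$ smaller than some $h_0>0$,
$$\|\chi R(\omega)\chi\|\ge\frac{\|\chi_1\tilde u\|}{\|\tilde f\|}\ge c\,h^{-1-\kappa\beta}=c\,h^{-1-2\sqrt E\beta\nu}.$$

Finally, let $h_0\le h<1$. The same continuation argument gives $\chi_1=\chi R(\omega)\chi\,(P-\omega^2)\chi_1$, as an identity between functions. Since $\|(P-\omega^2)\chi_1\|\le C$, the norm $\|\chi R(\omega)\chi\|$ is bounded below by a positive constant. After decreasing $c$, (2) holds for all $h\in(0,1)$. ∎
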